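\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thmr}{Theorem}
\renewcommand{\thethmr}{\Alph{thmr}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{Lk}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\xt}{\widetilde{X}}

\title{Almost finitely presented subgroups of hyperbolic groups from subcomplexes of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
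We give a short proof of R.~Kropholler's theorem that a hyperbolic group can map onto $\ZZ$ with a kernel that is of type $FP_2$ and has no finite presentation. The group is the fundamental group of an explicit subcomplex of a torus, and the map is the sum of the coordinates. The same construction gives a subgroup of a hyperbolic group which is of type $FP_3$ and has no finite presentation.
\end{abstract}

\section{Introduction}

How much of the finiteness of a hyperbolic group passes to its subgroups? Rips \cite{Rips} showed that a finitely generated subgroup need not be finitely presented, and Brady \cite{Brady} showed that a finitely presented subgroup need not be hyperbolic. Between finite generation and finite presentability lies the case $n=2$ of the following condition.

\begin{definition}
A group $H$ is of \emph{type $FP_n$} if the trivial $\ZZ H$-module $\ZZ$ has a projective resolution which is finitely generated in degrees at most $n$.
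\end{definition}

Bestvina and Brady \cite{BB} found the first groups of type $FP_2$ with no finite presentation. By a theorem of Gersten \cite{Gersten}, no such group lies in a hyperbolic group of cohomological dimension 2. The main theorem of Kropholler's paper \cite{Kropholler} says that they do appear one dimension higher.

\begin{thmi}[Kropholler]\label{thm:A}
There is a hyperbolic group $G$ with a surjection $\phi\colon G\to\ZZ$ whose kernel is of type $FP_2$ and is not finitely presented. One can arrange that $G$ is torsion-free of cohomological dimension $3$ and that the kernel is not of type $FP_3$.
\end{thmi}

The proof in \cite{Kropholler} starts from a cube complex with eight kinds of vertex and takes a branched cover, designed by means of permutation representations. It then follows the ascending and descending links through the cover, and rules out flat planes by a case analysis supported by an appendix.

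Our proof needs neither branched covers nor an analysis of flat planes. We write down a subcomplex of a torus whose vertex links all have the same description. Hyperbolicity is read off from Gromov's no-square condition. Each ascending or descending link is, up to homotopy, a fixed complex $L$ with at most one simplex deleted. For $L$ we take a subdivision of the 2-skeleton of the Poincar\'e homology sphere. Apart from textbook material, we quote only Gromov's condition and Bestvina--Brady Morse theory.

Kropholler asks in \cite[Question 1]{Kropholler} whether $FP_2$ can be improved to $FP_n$ for $n>2$. Using the whole homology sphere instead of its 2-skeleton, we answer the first case. As far as we know, this is new.

\begin{thmi}\label{thm:B}
There is a torsion-free hyperbolic group of cohomological dimension $4$ with a surjection to $\ZZ$ whose kernel is of type $FP_3$ and is not finitely presented.
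\end{thmi}

The closest earlier work is that of Lafont, Minemyer, Sorcar, Stover and Wells \cite{LMSSW}, and our construction rests on their idea. They attach Coxeter generators to pairs of non-adjacent vertices and play the game of Jankiewicz, Norin and Wise \cite{JNW}. They observe that the vertices missed by an ascending link are then pairwise adjacent, and so obtain finitely generated kernels. Italiano, Migliorini and Ng \cite[Section 3]{IMN} extend this to general flag complexes and higher connectivity, and use it to obtain finitely presented kernels. Our cube complex is a variant of theirs, and Lemmas \ref{lem:labels}, \ref{lem:nosquare} and \ref{lem:asc} are versions of their lemmas, which we prove from scratch. What we add is the description inside a torus, which replaces the Coxeter group and the game, and the application to kernels with no finite presentation. The use of a perfect fundamental group for this purpose goes back to \cite{BB}, and the subdivision we use is due to Dranishnikov \cite{Dranishnikov}. We do not treat the second theorem of \cite{Kropholler}, on uncountable families of groups.

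\section{Preliminaries}

Homology has integer coefficients. A space is \emph{$k$-acyclic} if it is non-empty and its reduced homology vanishes in degrees at most $k$.

Simplicial complexes are finite, and the empty set counts as a simplex. If $\sigma$ is a simplex of $L$, then $L-\sigma$ denotes the full subcomplex on the vertices outside $\sigma$. It is a deformation retract of the complement $L\smallsetminus\sigma$ of the closed simplex.

\subsection{Cube complexes}

\begin{definition}
A simplicial complex is \emph{flag-no-square} if every set of pairwise adjacent vertices spans a simplex and every cycle of length $4$ in the 1-skeleton has a diagonal.
\end{definition}

\begin{thm}[Gromov {\cite[4.2.C]{Gromov}}; see {\cite[Appendix I.6]{Davis}}]\label{thm:gromov}
Let $X$ be a finite connected cube complex whose vertex links are flag-no-square. Then the universal cover $\xt$ is CAT(0) and $\pi_1(X)$ is hyperbolic.
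\end{thm}

\subsection{Bestvina--Brady Morse theory}\label{sec:morse}

Let $X$ be as in Theorem \ref{thm:gromov} and put $G=\pi_1(X)$. Let $\theta\colon X\to\RR/\ZZ$ be a map inducing a surjection $\phi\colon G\to\ZZ$, with kernel $H$. Lift $\theta$ to $f\colon\xt\to\RR$, so that $f(gx)=f(x)+\phi(g)$. We assume that $f$ is a \emph{Morse function}: it is affine on each cube and non-constant on each edge. For $t\geq0$ put
$$Y_t=f^{-1}([-t,t]).$$
This is a polyhedral complex on which $H$ acts freely and cocompactly.

The \emph{ascending link} $\lk_\uparrow(x)$ of a vertex $x$ is the full subcomplex of $\lk(x)$ spanned by the edges along which $f$ increases away from $x$. The remaining edges span the \emph{descending link} $\lk_\downarrow(x)$.

\begin{thm}[{\cite[Corollary 2.6 and Theorem 4.1]{BB}}]\label{thm:bb}
Let $n\geq1$, and suppose that all ascending and descending links are $(n-1)$-acyclic. Then $H$ is of type $FP_n$, every $Y_t$ is $(n-1)$-acyclic, and the inclusion $Y_0\to Y_t$ is surjective on $\pi_1$ and on $H_n$. If all these links are simply connected, then $H$ is finitely presented.
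\end{thm}

For the negative statements we use the retraction argument of Bux and Gonzalez \cite{BG}, which is also used in \cite{Kropholler}. We give the proof.

\begin{lem}\label{lem:negative}
Let $n\geq1$, and suppose that all ascending and descending links are $(n-1)$-acyclic. Suppose that for some vertex $x$ there is a map $\lambda\colon\lk(x)\to L$ to a complex $L$ whose restriction to $\lk_\downarrow(x)$ is a homotopy equivalence.
\begin{enumerate}
\item If $\pi_1(L)\neq1$, then $H$ is not finitely presented.
\item If $H_n(L)\neq0$, then $H$ is not of type $FP_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Translating $x$ by $G$, we can make $f(x)$ as large as we like. Identify $\lk(x)$ with a small sphere about $x$. Then $\lk_\downarrow(x)$ is a compact set on which $f<f(x)$, so it lies in $Y_t$ for some $t$ with $f(x)-1<t<f(x)$. Since $\xt$ is CAT(0), sending $y$ to the initial direction of the geodesic $[x,y]$ defines a retraction $r\colon\xt\smallsetminus\{x\}\to\lk(x)$. As $x\notin Y_t$, we can form the composition
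$$\lk_\downarrow(x)\hookrightarrow Y_t\xrightarrow{\ r\ }\lk(x)\xrightarrow{\ \lambda\ }L,$$
and it is a homotopy equivalence. So there are arbitrarily large $t$ for which $\pi_1(Y_t)$ surjects onto $\pi_1(L)$ and $H_n(Y_t)$ surjects onto $H_n(L)$.

Suppose that $H$ is finitely presented. The group $\pi_1(Y_0)$ is the kernel of a surjection from the finitely generated group $\pi_1(Y_0/H)$ to $H$. It is therefore normally generated by the $H$-translates of finitely many loops. These loops contract in $\xt$, so they and their translates contract in $Y_t$ for all large $t$. The surjection $\pi_1(Y_0)\to\pi_1(Y_t)$ is then trivial. Thus $\pi_1(Y_t)=1$ for all large $t$, and $\pi_1(L)=1$.

Suppose that $H$ is of type $FP_{n+1}$. The cellular chains of $Y_0$ in degrees at most $n$ form a partial resolution of $\ZZ$ by finitely generated free $\ZZ H$-modules. Hence the module of $n$-cycles is finitely generated \cite[VIII.4.3]{Brown}. Its generators bound in $Y_t$ for all large $t$, so the surjection $H_n(Y_0)\to H_n(Y_t)$ is zero. Thus $H_n(Y_t)=0$ for all large $t$, and $H_n(L)=0$.
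\end{proof}

\section{Main Construction}

We build a cube complex $X_L$ out of a flag-no-square complex $L$. We first describe the complex $L_0$ to which the construction will be applied.

\subsection{The flag complex}

Let $M$ be a triangulation of the Poincar\'e homology 3-sphere, so that $\pi_1(M)$ is non-trivial and perfect. Let $K$ be the 2-skeleton of $M$.

Subdivide each triangle $t$ of $K$, with vertices $a,b,c$, as in Figure \ref{fig:sub}. First cut $t$ into four triangles using the midpoints $ab,bc,ac$ of its sides. Then cut the central triangle into four in the same way, and write $t_a$ for the midpoint of the segment from $ab$ to $ac$. Finally join $a$ to $t_a$, $b$ to $t_b$ and $c$ to $t_c$. We call $t_a,t_b,t_c$ \emph{inner vertices}. Let $L_0$ be the resulting subdivision of $K$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.25]
\coordinate (a) at (0,0); \coordinate (b) at (4,0); \coordinate (c) at (2,3.46);
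\coordinate (ab) at (2,0); \coordinate (bc) at (3,1.73); \coordinate (ac) at (1,1.73);
\coordinate (ta) at (1.5,0.865); \coordinate (tb) at (2.5,0.865); \coordinate (tc) at (2,1.73);
\draw (a)--(b)--(c)--cycle;
\draw (ab)--(bc)--(ac)--cycle;
\draw (ta)--(tb)--(tc)--cycle;
\draw (a)--(ta) (b)--(tb) (c)--(tc);
\foreach \p in {a,b,c,ab,bc,ac,ta,tb,tc} \fill (\p) circle (1.3pt);
\node[below left] at (a) {$a$}; \node[below right] at (b) {$b$}; \node[above] at (c) {$c$};
\node[below] at (ab) {$ab$}; \node[right] at (bc) {$bc$}; \node[left] at (ac) {$ac$};
\node at (1.17,0.95) {$t_a$}; \node at (2.83,0.95) {$t_b$}; \node[above right] at (tc) {$t_c$};
\end{tikzpicture}
\caption{Dranishnikov's subdivision of a triangle.}
\label{fig:sub}
\end{figure}

\begin{lem}[Dranishnikov \cite{Dranishnikov}]\label{lem:fns}
The complex $L_0$ is flag-no-square.
\end{lem}

\begin{proof}
The vertices which are not inner span the barycentric subdivision of the graph $K^{(1)}$, and this has no cycles of length less than $6$. So we need only consider cliques and 4-cycles through an inner vertex $t_a$.

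The neighbours of $t_a$ form the pentagon $a,\,ab,\,t_b,\,t_c,\,ac$. This pentagon has no diagonals, and each of its edges spans a triangle with $t_a$. Hence every clique containing $t_a$ is a simplex.

A 4-cycle through $t_a$ without a diagonal contains two non-adjacent vertices of the pentagon. Up to exchanging $b$ and $c$ there are three such pairs, and we list all their common neighbours in $L_0$.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Pair & Common neighbours\\
\hline
$a,\ t_b$ & $t_a,\ ab$\\
$ab,\ t_c$ & $t_a,\ t_b$\\
$ab,\ ac$ & $t_a,\ a$\\
\hline
\end{tabular}
\end{center}
The last row uses that two edges of $K$ lie in at most one common triangle. In every case the fourth vertex of the cycle is adjacent to $t_a$, so the cycle has a diagonal.
\end{proof}

\begin{lem}\label{lem:puncture}
For every simplex $\sigma$ of $L_0$, the complex $L_0-\sigma$ is connected and has fundamental group isomorphic to $\pi_1(M)$. In particular, it is $1$-acyclic.
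\end{lem}

\begin{proof}
This is clear if $\sigma$ is empty. Otherwise, each vertex of $\sigma$ lies in the interior of a unique simplex of $K$, and Figure \ref{fig:sub} shows that these simplices are nested. Let $\tau$ be the smallest, and let $p$ be a vertex of $\sigma$ in the interior of $\tau$. Let $N$ be the subcomplex of $M$ consisting of the simplices which do not contain $\tau$. Every point of $\sigma$ has positive barycentric coordinates at all vertices of $\tau$, so $\sigma$ is disjoint from $N$.

Push radially away from $p$ in each simplex containing $\tau$. This deformation retracts $M\smallsetminus\{p\}$ onto $N$, and keeps points of $K$ in $K$. Since $\sigma$ is convex and contains $p$, no point outside $\sigma$ is ever pushed into $\sigma$. So $K\smallsetminus\sigma$ deformation retracts onto $K\cap N=N^{(2)}$. Therefore $L_0-\sigma\simeq N^{(2)}$. This complex is connected, and its fundamental group is $\pi_1(N)\cong\pi_1(M\smallsetminus\{p\})\cong\pi_1(M)$.
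\end{proof}

\subsection{The cube complex}

For the rest of this section, $L$ is any non-empty flag-no-square complex which is not contractible. Then $L$ is not a cone, so every vertex is non-adjacent to some other vertex.

For each ordered pair $(u,v)$ of distinct non-adjacent vertices of $L$, take a copy $C_{uv}$ of the circle $\RR/\ZZ$. Divide it into four edges at $0,\frac14,\frac12,\frac34$, and label these edges $u,v,u,v$ in order, starting with $[0,\frac14]$. The torus
$$T=\prod_{(u,v)}C_{uv}$$
is a cube complex. Each cube is a product of vertices and edges of the circles, and its \emph{labels} are the labels of its edge factors.

\begin{definition}
Let $X=X_L$ be the union of those cubes of $T$ whose labels span a simplex of $L$.
\end{definition}

This subcomplex contains the 1-skeleton of $T$, so it is connected.

Fix a vertex $x$ of $X$. The vertices of $\lk(x)$ are the edges of $X$ at $x$. There are two of these in the direction of each circle $C_{uv}$, one labelled $u$ and one labelled $v$. Write $\lambda(e)$ for the label of $e$. For any set $A$ of vertices of $\lk(x)$,
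\begin{equation}\label{eq:link}
A\text{ spans a simplex of }\lk(x)\iff\lambda(A)\text{ spans a simplex of }L.
\end{equation}
Indeed, if $\lambda(A)$ spans a simplex, then $A$ cannot contain both edges in the direction of $C_{uv}$, because $u$ and $v$ are non-adjacent. So $A$ spans a cube of $T$, and this cube lies in $X$. The converse is the definition of $X$. In particular, $\lambda$ is a simplicial map $\lk(x)\to L$.

\begin{lem}\label{lem:labels}
Let $F$ be a full subcomplex of $\lk(x)$, and let $F'$ be the full subcomplex of $L$ on the labels occurring in $F$. Then $\lambda\colon F\to F'$ is a homotopy equivalence.
\end{lem}

\begin{proof}
For each vertex $v$ of $F'$, choose a vertex $s(v)$ of $F$ with label $v$. By \eqref{eq:link}, $s$ is simplicial, and $\lambda s$ is the identity. For each simplex $A$ of $F$, the set $A\cup s\lambda(A)$ is a simplex, again by \eqref{eq:link}. So $s\lambda$ is linearly homotopic to the identity.
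\end{proof}

\begin{lem}\label{lem:nosquare}
The links of $X$ are flag-no-square. Hence $\xt$ is CAT(0), and $G=\pi_1(X)$ is torsion-free and hyperbolic.
\end{lem}

\begin{proof}
Since $L$ is flag, so is $\lk(x)$, by \eqref{eq:link}. Two vertices of $\lk(x)$ with the same label are adjacent and have the same other neighbours. They cannot both lie on a 4-cycle without a diagonal. Such a cycle would therefore have four distinct labels, and these would form a 4-cycle without a diagonal in $L$. Now apply Theorem \ref{thm:gromov}. The group is torsion-free because $X$ is finite and aspherical.
\end{proof}

\subsection{The Morse theory}

Let $\theta\colon X\to\RR/\ZZ$ be the sum of the coordinates. Its lift $f\colon\xt\to\RR$ is affine on cubes and changes by $\frac14$ along each edge, so it is a Morse function. The induced map $\phi\colon G\to\ZZ$ is onto, since $X$ contains the coordinate circles. Put $H=\ker(\phi)$. We identify the link of a vertex of $\xt$ with the link of its image in $X$.

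\begin{lem}\label{lem:asc}
Every ascending or descending link is homotopy equivalent to $L-\sigma$ for some simplex $\sigma$ of $L$. At the origin $o$ of $T$, the map $\lambda\colon\lk_\downarrow(o)\to L$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $\sigma$ be the set of vertices of $L$ which label no ascending edge at $x$. If $u$ and $v$ are distinct and non-adjacent, then one of the two edges at $x$ in the direction of $C_{uv}$ ascends. So $u$ and $v$ are not both in $\sigma$. As $L$ is flag, $\sigma$ is a simplex, and Lemma \ref{lem:labels} gives $\lk_\uparrow(x)\simeq L-\sigma$. The same argument applies to $\lk_\downarrow(x)$.

At $o$, the descending edge in the direction of $C_{uv}$ has label $v$. Every vertex of $L$ is the second entry of some pair $(u,v)$. So all labels occur in $\lk_\downarrow(o)$, and Lemma \ref{lem:labels} applies with $F'=L$.
\end{proof}

Together with Theorem \ref{thm:bb} and Lemma \ref{lem:negative}, this gives the following.

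\begin{cor}\label{cor:kernel}
Let $n\geq1$, and suppose that $L-\sigma$ is $(n-1)$-acyclic for every simplex $\sigma$, including the empty one. Then $H$ is of type $FP_n$. If $\pi_1(L)\neq1$, then $H$ is not finitely presented. If $H_n(L)\neq0$, then $H$ is not of type $FP_{n+1}$. \qed
\end{cor}

\subsection{The cohomological dimension}

The complex $X$ has very large dimension, but $G$ does not. This subsection is needed only for the statements about dimension. The bound below also follows from viewing $G$ as a subgroup of a graph product of finite groups, as in \cite[Section 3]{CDSS}.

\begin{prop}\label{prop:cd}
We have $\cd G\leq\dim L+1$. If $H$ is of type $FP_n$ but not of type $FP_{n+1}$, then $\cd G\geq n+1$.
\end{prop}

\begin{proof}
Identify $C_{uv}$ with the boundary of $[0,1]^2$, so that the first coordinate varies along the edges labelled $u$ and the second along those labelled $v$. Label the two coordinates $u$ and $v$ accordingly. Grouping all coordinates by label embeds $T$ in a product $\prod_v I_v$ of cubes, one for each vertex $v$ of $L$. A point $(y_v)$ of this product lies in $X$ exactly when
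$$\{v\mid y_v\text{ is not a vertex of }I_v\}$$
is a simplex of $L$.

Each $I_v$ strongly deformation retracts onto a maximal tree $R_v$ of its 1-skeleton. These homotopies fix the vertices of the $I_v$, so their product preserves $X$. It deformation retracts $X$ onto $X\cap\prod_vR_v$, which has dimension at most $\dim L+1$. Since $X$ is aspherical, the first claim follows.

If $\cd G\leq n$, then $\cd H\leq n$. A group of type $FP_n$ and cohomological dimension at most $n$ has a finite resolution by finitely generated projective modules \cite[VIII.6]{Brown}, so it is of type $FP_{n+1}$. This proves the second claim.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{thmr}
There is a torsion-free hyperbolic group $G$ of cohomological dimension $3$ with a surjection $\phi\colon G\to\ZZ$ whose kernel is of type $FP_2$, is not finitely presented and is not of type $FP_3$.
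\end{thmr}

\begin{proof}
Take $L=L_0$, which is flag-no-square by Lemma \ref{lem:fns}. We have $\pi_1(L)\cong\pi_1(M)\neq1$. Also $H_2(L)\neq0$, since the boundary of a tetrahedron of $M$ is a non-zero cycle in the 2-complex $K$. By Lemma \ref{lem:nosquare}, $G=\pi_1(X_L)$ is torsion-free and hyperbolic. By Lemma \ref{lem:puncture}, Corollary \ref{cor:kernel} applies with $n=2$ and gives the three properties of the kernel. Proposition \ref{prop:cd} gives $\cd G=3$.
\end{proof}

\begin{rem}
If we take $M=S^3$ instead, then Lemmas \ref{lem:puncture} and \ref{lem:asc} show that all ascending and descending links are simply connected. The kernel is then finitely presented and not of type $FP_3$, as in the examples of \cite{Brady,Kropholler,IMN}.
\end{rem}

\section{A subgroup of type $FP_3$ with no finite presentation}

To gain one more degree of finiteness we replace Lemma \ref{lem:fns} by its analogue in dimension 3.

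\begin{thm}[Przytycki--\'Swi\k{a}tkowski \cite{PS}]\label{thm:ps}
Every closed $3$-manifold has a flag-no-square triangulation.
\end{thm}

\begin{thmr}
There is a torsion-free hyperbolic group of cohomological dimension $4$ with a surjection to $\ZZ$ whose kernel is of type $FP_3$ and is not finitely presented.
\end{thmr}

\begin{proof}
Let $L$ be a flag-no-square triangulation of the Poincar\'e homology sphere. Then $L$ is 2-acyclic, $\pi_1(L)\neq1$ and $H_3(L)\cong\ZZ$. For a non-empty simplex $\sigma$, Poincar\'e--Lefschetz duality gives
$$H_i(L-\sigma)\cong H_i(L\smallsetminus\sigma)\cong H^{3-i}(L,\sigma)\cong\widetilde H^{3-i}(L).$$
So $L-\sigma$ has the homology of a point. By Lemma \ref{lem:nosquare}, $G=\pi_1(X_L)$ is torsion-free and hyperbolic. Corollary \ref{cor:kernel} with $n=3$ shows that $H$ is of type $FP_3$, is not finitely presented and is not of type $FP_4$. Proposition \ref{prop:cd} gives $\cd G=4$.
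\end{proof}

By Corollary \ref{cor:kernel}, a positive answer to the following would settle Kropholler's question for the given $n$.

\begin{question}
For $n\geq4$, is there a flag-no-square complex $L$ with $\pi_1(L)\neq1$ such that $L-\sigma$ is $(n-1)$-acyclic for every simplex $\sigma$?
\end{question}

\end{document}
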